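\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exthm}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{PI algebras with and without noetherian filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a finitely generated PI algebra
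to have a finite dimensional filtration whose associated graded ring is noetherian,
and show that such a filtration can always be chosen to be standard. The condition
is a finite test for noetherian algebras of dimension one and for prime noetherian
algebras of dimension two. In general it is neither Morita invariant nor decidable.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Fix an arbitrary field $k$. A \emph{filtration} of a $k$-algebra $R$ will mean a
chain $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ of finite dimensional subspaces
with union $R$, such that $1\in\Gamma_0$ and $\Gamma_i\Gamma_j\subseteq\Gamma_{i+j}$.
It is \emph{standard} if $\Gamma_n=\Gamma_1^n$ for all $n\geq0$, and \emph{affine} if
the Rees ring $\widetilde R=\bigoplus\Gamma_nt^n\subseteq R[t]$ is an affine (that is,
finitely generated) algebra. It is \emph{(left) noetherian} if $\gr_\Gamma R$, or
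equivalently $\widetilde R$, is (left) noetherian. Standard filtrations and left
noetherian filtrations are affine.

Lorenz \cite[p.~436]{Lo} asked if affine left noetherian PI algebras always have left
noetherian standard filtrations. Stafford and Zhang \cite[Theorem~1.1]{SZ} found an
obstruction: an algebra $R$ has no left noetherian filtration if some factor
$J_2/J_1$ of two ideals is free on each side over a ring $R/I$, with smaller rank on
the left than on the right. The other obstructions known to us are exponential growth
\cite{StZ} and the lack of a finite presentation \cite{Gr}, and neither can occur for
an affine noetherian PI algebra.

In this paper we replace the rank obstruction, for PI algebras, by a condition that
is both necessary and sufficient. Let $K$ be an algebraic closure of $k((z))$, with
the $z$-adic absolute value, and write $R_K=R\otimes_kK$. A \emph{point} of $R$ is a
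finite dimensional simple left $R_K$-module $V$. Its \emph{height} with respect to an
affine filtration $\Gamma$ is
\[
\rho(V)=\rho_\Gamma(V)=\sup\{|\lambda|^{1/n}: n\geq1,\ \lambda
\text{ is an eigenvalue on $V$ of some }a\in\Gamma_n\}.
\]
This supremum is attained (Lemma~\ref{height}). A \emph{witness} for $V$ is an
element $at^n\in\widetilde R$, with $n\geq1$, such that \emph{all} the eigenvalues of
$a$ on $V$ have absolute value $\rho(V)^n$.

\begin{thm}\label{main}
Let $R$ be an affine PI algebra.
\begin{enumerate}
\item An affine filtration of $R$ is left noetherian if and only if
\begin{enumerate}
\item[(W)] every point has a witness, and
\item[(E)] $\rho(V)\leq\rho(W)$ for all points $V,W$ with $\Ext^1_{R_K}(V,W)\neq0$.
\end{enumerate}
\item $R$ has a left noetherian filtration if and only if it has a standard
filtration satisfying {\rm(W)} and {\rm(E)}.
\end{enumerate}
The same holds for right noetherian filtrations with $\geq$ in {\rm(E)}, and for
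noetherian filtrations with equality in {\rm(E)}.
\end{thm}

No chain condition on $R$ is assumed. By part (2), the versions of Lorenz's question
with and without the word ``standard'' have the same answer for each algebra. Unlike
\cite[Theorem~1.1]{SZ}, the theorem requires a polynomial identity, although the
treatment of nilpotent ideals in Proposition~\ref{lift} does not.

The basic examples in \cite{SZ} are an algebra of Gelfand--Kirillov (GK) dimension
one and a prime algebra of GK dimension two. For both classes the search for a
filtration can be eliminated. In Section~\ref{explicit} we attach to an affine left
noetherian algebra of GK dimension at most one a finite quiver, whose arrows are
weighted by ratios of ramification indices at infinity, and prove the following.

\begin{thm}\label{dimone}
An affine left noetherian algebra $R$ of GK dimension at most one has a left
noetherian filtration if and only if every oriented cycle in its quiver has weight at
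most $1$. If $R$ is noetherian, it has a noetherian filtration if and only if every
closed walk has weight $1$.
\end{thm}

Theorem~\ref{reduce} reduces prime noetherian PI algebras of GK dimension two to this
test. Already in dimension one the test detects algebras that the rank obstruction
misses (Example~\ref{equal}). Our last result, proved in Sections~\ref{examples}
and~\ref{undec}, limits how far Theorem~\ref{main} can be simplified in general.

\begin{thm}\label{limits}
\begin{enumerate}
\item Over an algebraically closed field of characteristic zero there is a prime
affine noetherian PI algebra $S$ with no left or right noetherian filtration, such
that $M_2(S)$ has a noetherian filtration.
\item No algorithm decides whether $A\ltimes M$ has a (left) noetherian filtration,
given a finite product $A$ of polynomial rings over $\mathbb Q$ in at most five
variables and an $A$-bimodule $M$ that is finitely generated on each side.
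\end{enumerate}
\end{thm}

The idea of testing finiteness properties of affine PI algebras along curves is due to
Artin and Schelter \cite{AS}. The height is an ultrametric joint spectral radius, and
Lemma~\ref{height} is a weighted form of a known property of that invariant; see
\cite{Br}. The notion of a tame bimodule below isolates the property of ideals on
which the argument of \cite{SZ} rests.

\section{Proof of Theorem~\ref{main}}\label{proof}

Factor rings always carry the induced filtration. Graded algebras are
$\mathbb N$-graded, and $B_+=\bigoplus_{n>0}B_n$. Let $\cO$ be the valuation ring of
$K$ and $\fm$ its maximal ideal, so that $\cO/\fm=\bar k$. We use the following
standard results.

\begin{enumerate}
\item[(F1)] An affine PI algebra has finitely many minimal primes, its prime radical
is nilpotent, and its simple modules are finite dimensional, of bounded dimension if
the base field is algebraically closed. In a prime PI ring every nonzero ideal contains
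a nonzero central element. See \cite[Chapter~6]{Ro}.
\item[(F2)] (Shirshov) Let $C$ be a subring of a field $F$. The $C$-algebra generated
by finitely many matrices in $M_e(F)$ is a finite $C$-module if all words of length at
most $2e$ in them are integral over $C$. See \cite[\S6.3]{Ro}.
\item[(F3)] If a noetherian ring is generated as a module over a subring $B$ by
finitely many central elements, then $B$ is noetherian \cite[10.1.11]{MR}.
\item[(F4)] (Cauchon, Jategaonkar) Let $M$ be a finitely generated module over a
noetherian PI ring $S$. Then $S/\ann M$ embeds in some $M^r$, and $M$ has finite length
if its socle is essential \cite[Chapter~9]{GW}. Hence, if $S$ is affine over a field,
every finite dimensional submodule $L$ of $M$ injects into a finite dimensional factor
of $M$: factor out a submodule maximal among those meeting $L$ in zero.
\end{enumerate}

We first deal with nilpotent ideals. The next lemma is a form of Lewin's theorem on
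finite presentation; compare \cite[\S2]{Gr}.

\begin{lem}\label{fg}
Let $J$ be a graded ideal of an affine graded algebra $B$ with $\dim B_0<\infty$. If
$B/J$ is left noetherian, then $J$ is finitely generated as an ideal.
\end{lem}

\begin{proof}
The left ideal $B_+$ is finitely generated, so $B_+/JB_+$ is a noetherian left
$B/J$-module. Lift finitely many homogeneous generators of its submodule $J_+/JB_+$.
By induction on degree, these lifts and $J_0$ generate $J$.
\end{proof}

Call a bimodule $M$ over a filtered algebra \emph{tame} if, for each finite dimensional
subspace $U\subseteq M$, there are $q\geq0$ and a finite dimensional $U'\subseteq M$
with $U\Gamma_n\subseteq\Gamma_{n+q}U'$ for all $n$. Factors and tensor products of
tame bimodules are tame.

\begin{prop}\label{lift}
Let $\Gamma$ be an affine filtration of any algebra $R$.
\begin{enumerate}
\item If $\Gamma$ is left noetherian, then every ideal of $R$ is tame.
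\item Let $N$ be a nilpotent ideal. Then $\Gamma$ is left noetherian if and only if
the filtration of $A=R/N$ is left noetherian and $N/N^2$ is tame.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For an ideal $J$, the left ideal $\bigoplus(J\cap\Gamma_n)t^n$ is finitely generated.
So $J\cap\Gamma_n\subseteq\Gamma_nU'$ for a fixed finite dimensional $U'\subseteq J$. If
$U\subseteq J\cap\Gamma_q$, then $U\Gamma_n\subseteq\Gamma_{n+q}U'$.

(2) Necessity follows from (1). For sufficiency, suppose inductively that
$\widetilde{R/N^i}$ is left noetherian. The $A$-bimodule $M=N^i/N^{i+1}$ is tame, being
a factor of a tensor power of $N/N^2$. By Lemma~\ref{fg}, the kernel of
$\widetilde{R/N^{i+1}}\to\widetilde{R/N^i}$ is a finite sum
$\sum_j\widetilde Am_jt^{d_j}\widetilde A$ with $m_j\in M$. By tameness it lies in a
finitely generated left module $\sum_j\widetilde AU't^{d_j-q}\subseteq M[t^{\pm1}]$.
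It is therefore noetherian, and $\widetilde{R/N^{i+1}}$ is left noetherian.
\end{proof}

On a finite dimensional $K$-space we use the maximum norm in some basis. The norm of a
subset is the supremum of the norms of its elements, and $\|\Gamma_n\|_V$ is the norm of
the image of $\Gamma_n$ in $\End_KV$.

\begin{lem}\label{height}
Let $\Gamma$ be an affine filtration of a PI algebra $R$.
\begin{enumerate}
\item There is a finite set of elements $at^n\in\widetilde R_+$ such that, for every
point $V$, the supremum defining $\rho(V)$ is attained at one of them.
\item If $\tau\in K$ and $|\tau|\rho(V)=1$, then the image $\Omega$ of
$\sum_n\cO\tau^n\Gamma_n$ in $\End_KV$ is a finite $\cO$-module.
\item The ratio $\|\Gamma_n\|_V/\rho(V)^n$ is bounded above and bounded away from zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ bound the dimensions of the points. Choose homogeneous generators of
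$\widetilde R$, including $t$, and consider the words $at^n$ of length at most $2e$ in
them. Let $r\geq1$ be the largest value of $|\lambda|^{1/n}$ on $V$ among those with
$n>0$. Since $|K^*|$ is divisible, there is $\tau$ with $|\tau|r=1$. Each $\tau^na$ acts
on $V$ with eigenvalues in $\cO$; for $n=0$ this holds because $\Gamma_0$ is algebraic over
$k$. By (F2), $\Omega$ is a finite $\cO$-module, so $\|\Gamma_n\|_V=O(r^n)$. Applying this
to powers of an arbitrary $a\in\Gamma_n$ gives $\rho(V)=r$. Finally, if $a\in\Gamma_m$
attains the supremum, then $a^{\lfloor n/m\rfloor}\in\Gamma_n$ gives the lower bound in (3).
\end{proof}

\begin{lem}\label{arc}
If $\fn$ is a maximal ideal of a commutative affine domain $C$, then there is a
$k$-algebra embedding $\psi:C\to\cO$ with $\psi^{-1}(\fm)=\fn$.
\end{lem}

\begin{proof}
Take a Noether normalization $k[y]=k[y_1,\dots,y_r]\subseteq C$. Replacing each $y_i$ by a
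monic polynomial in $y_i$, we may assume that $y_i\in\fn$. Since $k((z))$ has infinite
transcendence degree over $k$, we can send the $y_i$ to algebraically independent elements
of $zk[[z]]$. Extend this map to an embedding in $K$ of a finite normal extension
$L\supseteq C$ of $k(y)$. The integral closure of $k[y]$ in $L$ is sent into $\cO$, and
$\fm$ contracts to a prime over $(y_1,\dots,y_r)$. These primes are permuted transitively
by $\operatorname{Aut}(L/k(y))$ and one of them lies over $\fn$. Compose with a suitable
automorphism.
\end{proof}

\begin{lem}\label{unit}
Let $B$ be a graded PI algebra and let $U_1,\dots,U_s$ be finite dimensional simple
$B\otimes\bar k$-modules, none killed by $B_+$. Then some homogeneous $b\in B_+$ acts
invertibly on every $U_i$.
\end{lem}

\begin{proof}
The largest graded ideal $Q_i$ of $B$ killing $U_i$ is prime and does not contain $B_+$. We
use induction on the number of distinct $Q_i$. Let $Q$ be minimal among them, and let $J$ be
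the intersection of $B_+$ and the others. Then $J\not\subseteq Q$. As the centre of $B/Q$ is
graded, some homogeneous $c\in J$ is central and nonzero modulo $Q$. It acts on $U_i$ as a
nonzero scalar if $Q_i=Q$, and as zero otherwise. If all $Q_i$ equal $Q$ we are done.

Otherwise induction gives a homogeneous $b\in B_+$ that is invertible on the $U_i$ with
$Q_i\neq Q$. Taking powers, assume that $\deg b=\deg c$. Since $k[X]$ has infinitely many
primes, there is a monic $f=\sum_{j=0}^df_jX^j\in k[X]$, with $d>0$, that vanishes at no
eigenvalue of $bc^{-1}$ on any $U_i$ with $Q_i=Q$. Then $\sum f_jb^jc^{d-j}$ is invertible on
every $U_i$.
\end{proof}

Suppose now that $R$ is a prime PI algebra with an affine filtration, and put
$B=\widetilde R$. Let $F$ be the centre of the quotient ring $Q(R)$, and write
$X^e+c_1(a)X^{e-1}+\dots+c_e(a)$ for the reduced characteristic polynomial of $a\in R$. Let
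$\cZ$ be the integral closure in $F(t)$ of the algebra $\cZ'$ generated by $t$ and all
$c_i(a)t^{in}$ with $a\in\Gamma_n$, and set
\[
\cT=B\cZ\subseteq Q(R)[t].
\]
By (F2) every element of $B$ is integral over $\cZ'$, so $\cZ$ is the normalization in $F(t)$
of the commutative trace ring of $B$. The theory of trace rings \cite[\S13.9]{MR} and the
finiteness of normalization give the following. The ring $\cZ$ is an affine graded subalgebra
of $F[t]$, with $\dim\cZ_0<\infty$ and fraction field $F(t)$; the ring $\cT$ is a finite
$\cZ$-module; and $c\cT\subseteq B$ for some nonzero central element $c$.

A point $V$ is \emph{generic} if $R$ acts faithfully on it. The generic points correspond
bijectively to the $k$-embeddings $F\to K$, by $\End_KV=Q(R)\otimes_FK$. Given such a point
and $\tau\in K^*$, let $\psi:Q(R)[t]\to\End_KV$ send $t$ to $\tau$. Then
\begin{equation}\label{test}
|\tau|\rho(V)=1\quad\Longleftrightarrow\quad
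\psi(\cZ)\subseteq\cO\ \text{ and }\ \psi(\cZ_+)\not\subseteq\fm .
\end{equation}
Indeed, the largest absolute value of a root of $X^e+\sum c_iX^{e-i}\in K[X]$ is
$\max|c_i|^{1/i}$. With Lemma~\ref{height}(1) this proves \eqref{test} for $\cZ'$, and
homogeneous equations of integral dependence transfer it to $\cZ$.

The next lemma converts witnesses into finiteness.

\begin{lem}\label{key}
With $R$ prime as above, let $\Sigma$ be a set of homogeneous elements of $B_+$ containing
a witness for every generic point. Then $\dim_k\cT/\Sigma\cT<\infty$, and some finite subset
of $\Sigma$ contains a witness for every generic point.
\end{lem}

\begin{proof}
If $|\tau|\rho(V)=1$, then $b$ is a witness for $V$ exactly when $|\psi(\Nrd b)|=1$, where
$\Nrd$ is the reduced norm. Let $\mathfrak a$ be the ideal of $\cZ$ generated by the
$\Nrd b$ for $b\in\Sigma$. If $\cZ/\mathfrak a$ is infinite dimensional, then some maximal
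ideal $\fn\supseteq\mathfrak a$ does not contain $\cZ_+$. Embed $\cZ$ in $\cO$ as in
Lemma~\ref{arc}. The extension of this embedding to $F(t)$ determines a generic point $V$ and
a scalar $\tau$, and $|\tau|\rho(V)=1$ by \eqref{test}. Since $\psi(\mathfrak a)\subseteq\fm$,
this point has no witness in $\Sigma$, a contradiction.

So $\cZ/\mathfrak a$ is finite dimensional. By the Cayley--Hamilton theorem
$\Nrd b\in b\cT$, so $\mathfrak a\cT\subseteq\Sigma\cT$, which proves the first assertion.
Finitely many of the $\Nrd b$ generate $\mathfrak a$, and $\mathfrak a$ contains a power of
$\cZ_+$. By \eqref{test}, these $b$ include a witness for each generic point.
\end{proof}

\begin{prop}\label{prime}
An affine filtration of a prime PI algebra is left noetherian if and only if every generic
point has a witness. In this case it is noetherian, and $\cT$ is a finite $B$-module.
\end{prop}

\begin{proof}
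If the witnesses exist, then $\cT/B_+\cT$ is finite dimensional by Lemma~\ref{key}. By the
graded Nakayama lemma $\cT$ is a finite $B$-module, and $B$ is noetherian by (F3).

Conversely, let $B$ be left noetherian. Then $\cT\cong c\cT$ is a finite left $B$-module, so
$\cT_n\subseteq B_+\cT$ for $n\gg0$. Let $V$ be generic, take $\tau$ with $|\tau|\rho(V)=1$,
and put $\Omega=\cO\psi(B)$. By \eqref{test}, $\psi(\cT)\subseteq\Omega$, and there are
homogeneous elements of $\cZ$ of arbitrarily large degree whose images are units of $\cO$.
Hence $1\in\psi(B_+)\Omega$. So $B_+$ kills no simple module of $\Omega/\fm\Omega$, which is a
finite dimensional factor of $B\otimes\bar k$. By Lemma~\ref{unit}, some homogeneous
$b\in B_+$ is invertible in $\Omega/\fm\Omega$. As $\Omega$ is a finite $\cO$-module, $\psi(b)$
is invertible in $\Omega$, and both it and its inverse are integral over $\cO$. Thus $b$ is a
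witness for $V$.
\end{proof}

\begin{lem}\label{finite}
Let $\cE$ be the Rees ring of an affine filtration of a PI algebra $E$. Let
$\cA\subseteq\cE$ be a left noetherian graded subalgebra that contains a witness for every
point of $E$. If $\cA_+\cE$ is an ideal of $\cE$, then $\cE$ is a finite left $\cA$-module.
\end{lem}

\begin{proof}
Let $P$ be a minimal prime of $E$ and put $\widetilde P=\cE\cap P[t]$. By Lemma~\ref{key} and
the graded Nakayama lemma, the ring $\cT$ attached to $E/P$ is a finite left $\cA$-module.
Hence so is its submodule $\cE/\widetilde P$, and $\cE_n\subseteq\cA_+\cE+\widetilde P$ for
$n\gg0$. Some product of the ideals $\widetilde P$ is zero. So the positive part of the affine
graded algebra $\cE/\cA_+\cE$ is nilpotent, and this algebra is finite dimensional. Apply
Nakayama's lemma again.
\end{proof}

For an $R$-bimodule $M$, let $\Supp M$ be the set of pairs of points $(V,W)$ such that the
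simple $R_K$-bimodule $\Hom_K(V,W)$ is a subfactor of $M_K$. We prove
Theorem~\ref{main}(1) together with a variant that is convenient for computations.

\begin{thm}\label{three}
Let $\Gamma$ be an affine filtration of a PI algebra $R$ with prime radical $N$. The
following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is left noetherian;
\item[(b)] {\rm(W)} and {\rm(E)} hold;
\item[(c)] {\rm(W)} holds, and $\rho(V)\leq\rho(W)$ for all $(V,W)\in\Supp(N/N^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Every point is a generic point of a prime factor of $R$, so (W) follows
from Proposition~\ref{prime}. Let $0\to W\to X\to V\to0$ be a nonsplit extension of points
with $V\not\cong W$. Put $P=\ann_RW$, $Q=\ann_RV$ and $J=P\cap Q$. Some $c\in R$ is central
modulo $J$ and acts on $V$ and $W$ by different scalars. If $P=Q$, this holds because generic
points are determined by their central characters. If, say, $P\not\subseteq Q$, take $c\in P$
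central and nonzero modulo $Q$. Were $JX=0$, the eigenspaces of $c$ would split $X$.

Thus the natural bimodule map $J\to\Hom_K(V,W)$ has a nonzero element $f$ in its image. Since
$J$ is tame, Lemma~\ref{height}(3) gives $\|f\Gamma_n\|=O(\rho(W)^n)$. Choose finitely many
$x_i\in R$ that span $\End_KV$ over $K$. Then $a\mapsto\max_i\|fx_ia\|$ is a norm on
$\End_KV$, equivalent to the given one because it is the maximum norm of an injective linear
map. Hence $\|\Gamma_n\|_V=O(\rho(W)^n)$, and $\rho(V)\leq\rho(W)$.

For the other implications we assume (W), and write $A=R/N$, $M=N/N^2$ and
$E=A\otimes_kA^{\rm op}$. By Proposition~\ref{prime}, $\widetilde A$ is a finite subdirect
product of noetherian rings, so it is noetherian. By Lemma~\ref{fg}, $M$ is a finitely
generated $E$-module. Set $t=1$ in the rings $\cT$ attached to the minimal primes of $A$ and
take their product. This gives an algebra $T\supseteq A$ that is finite over an affine central
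subalgebra and is generated as an $A$-module by finitely many central elements. The inclusions
$A_K\subseteq T_K$ and $E_K\subseteq(T\otimes T^{\rm op})_K$ have the same properties over $K$.
So $A_K$ and $E_K$ are affine noetherian PI $K$-algebras, by (F3).

(b)$\Rightarrow$(c). Let $(V,W)\in\Supp M$. By (F4) for $E_K$, there is an ideal $N'$ of
$R_K$, between $N_K^2$ and $N_K$, such that $N_K/N'$ is finite dimensional and contains the
bimodule $\Hom_K(V,W)$. The algebra $R_K/N'$ is noetherian because $A_K$ is. By (F4) again,
$N_K/N'$ injects into a finite dimensional factor of the left module $R_K/N'$. Factoring out
the annihilator of that module gives a finite dimensional factor algebra $\Lambda$ of $R_K$
with an ideal isomorphic to $\Hom_K(V,W)$.

Let $\Lambda\epsilon$ be the projective cover of $V$, where $\epsilon$ is idempotent. It
contains $\Hom_K(V,W)\epsilon\neq0$, so it has $W$ as a composition factor. Its radical series
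provides simple modules $V=V_0,V_1,\dots,V_r=W$ with $\Ext^1_\Lambda(V_i,V_{i+1})\neq0$. Now
(E) gives $\rho(V)\leq\rho(W)$.

(c)$\Rightarrow$(a). Filter $\overline E=E/\ann M$ by the images $\Delta_n$ of
$\sum_{i+j=n}\Gamma_i\otimes\Gamma_j$. Its Rees ring $\cE$ is generated by the image $\cA$ of
$\widetilde A$ and the image of $\widetilde A^{\rm op}$. These commute, so $\cA_+\cE$ is an
ideal. By (F4), each point of $\overline E$ is $\Hom_K(V,W)$ for some $(V,W)\in\Supp M$. On
this point $\|\Delta_n\|=O(\rho(W)^n)$, by (c) and Lemma~\ref{height}(3). Hence, if $at^n$ is
a witness for $W$, then $(a\otimes1)t^n\in\cA$ is a witness for $\Hom_K(V,W)$.

By Lemma~\ref{finite}, $\cE=\sum_j\cA x_jt^{d_j}$ for finitely many $x_j\in\overline E$. Thus
$U\Gamma_n\subseteq\Gamma_n\sum_jx_jU$ for every subspace $U$ of $M$. So $M$ is tame, and
Proposition~\ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
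Part (1) is contained in Theorem~\ref{three}. Its right-hand version follows by passing to
$R^{\rm op}$, since $V\mapsto V^*$ preserves eigenvalues and reverses extensions.

For (2), let $\Gamma$ be left noetherian. By Lemma~\ref{key}, finitely many elements of
$\widetilde R$ provide witnesses for all generic points of $R/P$, for all minimal primes $P$.
Choose $d$ divisible by their degrees and by the degrees of the elements in
Lemma~\ref{height}(1), and so large that $\Gamma_d$ generates $R$. Let
$\Gamma'_n=\Gamma_d^n$. Since $\Gamma'_n\subseteq\Gamma_{dn}$, we have
$\rho_{\Gamma'}\leq\rho_\Gamma^d$. For each chosen element $at^n$ we have
$a^{d/n}\in\Gamma'_1$. It follows that $\rho_{\Gamma'}=\rho_\Gamma^d$ and that the generic
points of each $R/P$ have witnesses for $\Gamma'$. By Proposition~\ref{prime}, $\Gamma'$
induces a noetherian filtration on each $R/P$. Every point of $R$ is a point of some $R/P$, so
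$\Gamma'$ satisfies (W) by part (1). Each of the three versions of (E) passes from $\Gamma$ to
$\Gamma'$. The converse follows from part (1).
\end{proof}

\section{Explicit criteria}\label{explicit}

Replacing $\Gamma_0$ by $k$ does not affect affineness, (W) or (E). After this change, an
affine filtration of a factor $R/I$ of an affine algebra $R$ is induced by an affine filtration
of $R$: lift homogeneous generators of the Rees ring, and add in degree one enough elements of
$I$ to generate $R$. We call this \emph{lifting} the filtration.

Let $R$ be an affine left noetherian PI algebra such that $A=R/N$ is finite over its centre
$Z$, which is then affine. Let $C\subseteq\End_k(N/N^2)$ be the commutative algebra generated by
the left and right actions $l,r:Z\to C$. It is finite over $l(Z)$, since it embeds in the
endomorphism ring of a finite $Z$-module. Write $\chi_V:Z\to K$ for the central character of a
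point $V$. Then
\begin{equation}\label{supp}
\{(\chi_V,\chi_W):(V,W)\in\Supp(N/N^2)\}=\{(\eta r,\eta l):\eta\in\Hom_{k\text{-alg}}(C,K)\}.
\end{equation}
Indeed, $C$ acts on each simple subfactor of $(N/N^2)_K$ through some $\eta$. Conversely,
$N/N^2$ is a finite faithful $C$-module, so $(N/N^2)\otimes_{C,\eta}K\neq0$ for every $\eta$.

A finite generating set $f_1,\dots,f_s$ of $Z$ defines a function
$\|\chi\|=\max(1,|\chi(f_1)|,\dots,|\chi(f_s)|)$ on characters $\chi:Z\to K$.

\begin{cor}\label{comm}
In this situation, suppose that $Z$ has a finite generating set for which
$\|\eta r\|\leq\|\eta l\|$ for all $\eta:C\to K$. Then $R$ has a left noetherian filtration.
The converse holds if $A$ is Azumaya, and in particular if $A$ is commutative. The same
statements hold for noetherian filtrations, with equality in place of the inequality.
\end{cor}

\begin{proof}
Write $A=\sum Zu_j$ and $u_iu_j=\sum_pz_{ijp}u_p$, where the $z_{ijp}$ are polynomials of degree
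at most $d$ in the generators, and $d\geq1$. The elements $t$, $f_it$ and $u_jt^d$ generate the
Rees ring of a filtration of $A$. This ring is spanned over $k[t,f_1t,\dots,f_st]$ by $1$ and the
$u_jt^d$. Hence $\rho(V)=\|\chi_V\|$, and $t$ or some $f_it$ is a witness for $V$. Lift the
filtration to $R$ and apply Theorem~\ref{three} and \eqref{supp}.

Conversely, let $\Gamma$ be left noetherian and $A$ Azumaya. Reduced characteristic polynomials
then have coefficients in $Z$. So $\rho(V)$ is the maximum of $|\chi_V(c_i(a))|^{1/in}$ over a
finite set of triples $(a,n,i)$ that is independent of $V$. Take $m$ divisible by all the numbers
$in$, and so large that the image of $\Gamma_m$ contains a finite generating set of $Z$. Adding
the elements $c_i(a)^{m/in}$ to this set gives $\|\chi_V\|=\rho(V)^m$. Apply
Theorem~\ref{three} and \eqref{supp} again. For noetherian filtrations use the same arguments on
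both sides.
\end{proof}

Now let $R$ be affine and left noetherian of GK dimension at most one. By \cite{SSW}, $R$ is PI
and $A$ is finite over $Z$. A \emph{branch} of $Z$ is a normalized discrete valuation $v$, trivial
on $k$, of the fraction field of $Z/\mathfrak p$ for a minimal prime $\mathfrak p$, which takes a
negative value on $Z$. We regard it as a function $Z\to\mathbb Z\cup\{\infty\}$. Branches of $C$
are defined in the same way, and both rings have finitely many.

The \emph{quiver} of $R$ has the branches of $Z$ as vertices. Let $u$ be a branch of $C$ such that
$u\circ r$ takes a negative value. Since $C$ is finite over $l(Z)$, so does $u\circ l$. Thus
\[
u\circ r=e\,v,\qquad u\circ l=e'w
\]
for branches $v,w$ of $Z$ and positive integers $e,e'$. For each such $u$ draw an arrow $v\to w$
of \emph{weight} $e/e'$. The weight of a walk is the product of the weights of its arrows, where an
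arrow traversed backwards contributes the inverse of its weight.

\begin{proof}[Proof of Theorem~\ref{dimone}]
If $\chi:Z\to K$ does not map into $\cO$, then its kernel is a minimal prime $\mathfrak p$, and
$|\chi(\cdot)|=\ell^{-v(\cdot)}$ for a unique branch $v$ and real number $\ell>1$. Say that $\chi$
has \emph{type} $(v,\ell)$. Every branch occurs in this way, by Lemma~\ref{arc} applied to an affine
neighbourhood of $v$ on the regular projective model. The same remarks apply to $C$. If $\eta$ has
type $(u,\ell)$ and $u$ defines an arrow as above, then $\eta r$ and $\eta l$ have types
$(v,\ell^e)$ and $(w,\ell^{e'})$.

Suppose that $\Gamma$ is left noetherian. If $\chi_V$ has type $(v,\ell)$, then $V$ is a module over
$A_{\mathfrak p}$, which is central simple over the field $Z_{\mathfrak p}$. So
$\rho(V)=\ell^{d_v}$, where
\[
d_v=\sup\{-v(c_i(a))/in: i,n\geq1,\ a\in\Gamma_n\}>0
\]
depends only on $v$. By Theorem~\ref{three} and \eqref{supp},
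\begin{equation}\label{potential}
e\,d_v\leq e'd_w\qquad\text{for every arrow }v\to w\text{ of weight }e/e'.
\end{equation}
Hence oriented cycles have weight at most $1$.

Conversely, assume this condition on cycles. Let $d_w$ be the largest weight of an oriented path,
possibly empty, that ends at $w$. These rational numbers satisfy \eqref{potential}, and we rescale
them to be positive integers. The conductor of $Z$ has finite codimension in the normalization of
$Z$. So, for $m\gg0$, the Riemann--Roch theorem gives elements $f_v\in Z$ with $v(f_v)=-md_v$ and
$w(f_v)\geq0$ for all branches $w\neq v$. Add these to a fixed generating set of $Z$. For large $m$
we get $\|\chi\|=\ell^{md_v}$ if $\chi$ has type $(v,\ell)$, and $\|\chi\|=1$ if
$\chi(Z)\subseteq\cO$. Now Corollary~\ref{comm} applies.

If $R$ is noetherian, then $C$ is also finite over $r(Z)$, so every branch of $C$ defines an arrow.
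The same proof shows that a noetherian filtration exists exactly when \eqref{potential} has a
positive solution with equality throughout. This says that all closed walks have weight $1$.
\end{proof}

For prime algebras the problem always descends to a proper factor ring. Let $R$ be a prime affine PI
algebra. Let $Z$ now be the integral closure in $F$ of the algebra generated by all the $c_i(a)$, and
put $T=RZ$. Then $T$ is finite over its affine centre $Z$, and $cT\subseteq R$ for some
$0\neq c\in Z$.

\begin{thm}\label{reduce}
The prime algebra $R$ has a left noetherian filtration if and only if $R/cT$ has a noetherian
filtration. In particular, if $R$ is noetherian of GK dimension two, this happens if and only if every
closed walk in the quiver of $R/cT$ has weight~$1$.
\end{thm}

\begin{proof}
Necessity follows from Proposition~\ref{prime}. Conversely, lift a noetherian filtration of $R/cT$ to
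an affine filtration $\Gamma$ of $R$, and form $B$, $\cZ$ and $\cT$. Then $\cT$ is the Rees ring of an
affine filtration $\Delta$ of $T$. Let $V$ be a point of $T/cT$, with central character $\chi:Z\to K$.
It is also a point of $R/cT$, and we claim that $\rho_\Delta(V)=\rho_\Gamma(V)$.

Since $T_K$ is finite over its noetherian centre $Z_K$, M\"uller's theorem \cite[III.9.2]{BG} shows that
any two points of $T$ with central character $\chi$ are joined by a chain of nonsplit extensions between
such points, taken in either direction. On an extension between two nonisomorphic such points, $Z$ acts
through $\chi$. So the extension is a module over $(R/cT)_K$ and remains nonsplit. By
Theorem~\ref{main}, all these points have the same height for $\Gamma$.

Let $a\in\Gamma_n$ and let $\lambda$ be a root of $X^e+\sum\chi(c_i(a))X^{e-i}$. Since $Z$ is normal, the
minimal polynomial $\mu$ of $a$ over $F$ lies in $Z[X]$, and $Z[a]\cong Z[X]/(\mu)$. The reduced
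characteristic polynomial divides a power of $\mu$, so $(\chi,\lambda)$ defines a homomorphism
$Z[a]\to K$. As $T$ is a finite faithful left $Z[a]$-module, $K\otimes_{Z[a]}T\neq0$. Thus $\lambda$ is an
eigenvalue of $a$ on $T\otimes_{Z,\chi}K$, and hence on a point with central character $\chi$. Therefore
$|\lambda|\leq\rho_\Gamma(V)^n$. If $t$ acts on $V$ as a scalar $\tau$ with $|\tau|\rho_\Gamma(V)=1$, it
follows that $\cZ'$, and so $\cZ$, acts through $\cO$. Then $\cT$ has bounded image in $\End_KV$ by
Lemma~\ref{height}(2), and the claim follows.

Put $\mathcal I=\cT\cap cT[t]$. The image $\cA$ of $B$ in $\cE=\cT/\mathcal I$ is the noetherian Rees ring
of $R/cT$. By the claim it contains a witness for every point of $T/cT$. Also $\cA_+\cE$ is an ideal,
because $\cT=B\cZ$. By Lemma~\ref{finite}, $\cT$ is a finite module over $B'=B+\mathcal I$, so $B'$ is
noetherian by (F3). As $B\subseteq B'\subseteq R[t]$, it is the Rees ring of a filtration of $R$.

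If $R$ has GK dimension two, then $R/cT$ has GK dimension at most one, and Theorem~\ref{dimone} gives the
last assertion.
\end{proof}

\section{Examples}\label{examples}

The one-dimensional algebra in \cite{SZ} consists of the matrices
$\left(\begin{smallmatrix}f(x)&g(x)\\0&f(x^2)\end{smallmatrix}\right)$ with $f,g\in k[x]$. Its quiver is a
single loop of weight $2$. Loops of weight other than $1$ also occur when all ranks agree.

\begin{exthm}\label{equal}
Put $x=u^2(u-1)$ and $y=u(u-1)^2$, and let
\[
R=\left\{\begin{pmatrix}f(x)&g\\0&f(y)\end{pmatrix}: f\in k[X^{\pm1}],\
g\in k[u,u^{-1},(u-1)^{-1}]\right\}.
\]
Then $R$ is an affine noetherian algebra of GK dimension one with no left or right noetherian filtration.
The rank obstruction of \cite{SZ} applies on neither side.
\end{exthm}

\begin{proof}
The radical $N$ is free of rank three on each side over the diagonal subalgebra $Z\cong k[X^{\pm1}]$. So $R$
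is affine and noetherian of GK dimension one. Since $x/y=u/(u-1)$, the ring $C=k[x^{\pm1},y^{\pm1}]$ has
fraction field $k(u)$. Its branches at $u=0$ and $u=1$ give loops of weights $1/2$ and $2$, and these weights
are interchanged for $R^{\rm op}$. Apply Theorem~\ref{dimone}.

Every nonzero sub-bimodule of $N$ has finite codimension. So each factor $J_2/J_1$ of ideals, including each
factor ring $R/I$, has equal left and right ranks over $Z$. If $J_2/J_1$ is free on each side over
$R/I\neq0$, then comparing ranks over $Z$, or dimensions when $\dim R/I<\infty$, shows that its two ranks over
$R/I$ agree.
\end{proof}

We turn to Theorem~\ref{limits}(1). Let $k$ be algebraically closed of characteristic zero. Put $P=k[x,y]$,
$h=y^2-x^3+x$ and $D=P/(h)$. In the Dedekind domain $D$ the ideal $L=(x,y)$ is not principal, but $L^2=(x)$,
and so $L\oplus L\cong D^2$. Define automorphisms of $P[u]$, each fixing the other two variables, by
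\[
\sigma(u)=2u,\qquad\theta_1(x)=x+u,\qquad\theta_2(y)=y+u.
\]
Let $G$ be a projective $D$-module of rank $e$, with a fixed identification $G\oplus G=D^{2e}$. For $G=D$ use
the identity, and for $G=D\oplus L$ use the direct sum of the identifications for $D$ and $L$. Let $A_G$ be the
preimage in $T=M_{2e}(P[u])$ of
\[
\overline A_G=\{f(u)\oplus f(2u):f\in\End_D(G)[u]\}\subseteq M_{2e}(D[u]).
\]
As in \cite[\S4]{SZ}, we adjoin a further variable $w$ in order to obtain a prime ring:
\[
S_G=\left\{\begin{pmatrix}a&m_1&m_2\\0&\theta_1(a)&0\\0&0&\theta_2(a)\end{pmatrix}:
a\in A_G,\ m_1,m_2\in T\right\}+wM_3(T[w]).
\]
This is a prime PI algebra, because it shares a nonzero ideal with $M_3(T[w])$.

\begin{exthm}\label{morita}
The algebras $S_D$, $S_L$ and $S_{D\oplus L}$ are affine, noetherian and Morita equivalent. Moreover:
\begin{enumerate}
\item $S_D$ has a noetherian filtration, and $M_2(S_L)\cong M_2(S_D)$;
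\item $S_{D\oplus L}$ has an affine filtration satisfying {\rm(E)} with equality;
\item $S_L$ and $S_{D\oplus L}$ have no left or right noetherian filtration.
\end{enumerate}
Thus $S=S_L$ proves Theorem~\ref{limits}(1), and {\rm(W)} cannot be omitted even when one asks only whether
some affine filtration is noetherian.
\end{exthm}

\begin{proof}
The first sentence will follow from the proofs of (1) and (2).

(1) Filter $S_D\subseteq M_6(P[u,w])$ by total degree. It contains the matrices
\[
\diag(f,\sigma f,\theta_1f,\theta_1\sigma f,\theta_2f,\theta_2\sigma f),\qquad f\in P[u,w].
\]
Since the automorphisms are linear, these give a polynomial subring of $\widetilde{S_D}$ over which the Rees ring
of $M_6(P[u,w])$ is finite on each side. Hence $\widetilde{S_D}$ is noetherian.

The identifications $M_2(D)=M_2(\End_DL)=\End_D(L\oplus L)=M_2(D)$ define a $D$-algebra automorphism $\kappa$ of
$M_2(D)$ that carries $\overline A_D$ to $\overline A_L$. So the automorphism $\kappa^{-1}\otimes\kappa$ of
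$M_4(D)=M_2(D)\otimes_DM_2(D)$ carries $M_2(\overline A_D)$ to $M_2(\overline A_L)$. Let $\pi\in SL_4(k)$ be a
scalar multiple of the flip of $k^2\otimes k^2$. Then $\kappa^{-1}\otimes\kappa$ is conjugation by
$g=(\kappa^{-1}\otimes1)(\pi)\cdot\pi^{-1}$.

As $SL_4(k)$ is perfect, $g$ is a product of commutators in $GL_4(D)$. Over a Dedekind domain such a matrix is a
product of elementary matrices, by stability for $K_1$ \cite{BMS}. So $g$ lifts to $\hat g\in SL_4(P)$.
Conjugation by $\hat g$ carries $M_2(A_D)$ to $M_2(A_L)$, and conjugation by
$\diag(\hat g,\theta_1\hat g,\theta_2\hat g)$ carries $M_2(S_D)$ to $M_2(S_L)$.

(2) Write $S'=S_{D\oplus L}$. The projection of $G$ onto $D$ gives a constant diagonal idempotent
$\epsilon\in S'$ with $\epsilon S'\epsilon=S_D$. A maximal ideal containing $\epsilon$ would contain the square of
$wM_3(T[w])$, so would come from a maximal ideal of $A_G$. Likewise it would contain $hT$. This is impossible, since
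$\epsilon$ generates the unit ideal of $\overline A_G\cong\End_D(G)[u]$. Hence $1=\sum x_iy_i$ with
$x_i\in S'\epsilon$ and $y_i\in\epsilon S'$.

Let $\Gamma$ be the filtration of $S_D$ from (1). Let $X$ be the span of $\epsilon$ and the $x_i$, and $Y$ the span
of $\epsilon$ and the $y_i$, and choose $d\geq1$ with $YX\subseteq\Gamma_d$. The elements $t$, $x_it^d$, $y_it^d$
and the spaces $\Gamma_nt^n$ generate the Rees ring of an affine filtration $\Gamma'$ of $S'$, and
$\Gamma_n\subseteq\Gamma'_n\subseteq k+X\Gamma_nY$. By Lemma~\ref{height}(3),
$\rho_{\Gamma'}(V)=\rho_\Gamma(\epsilon V)$. The equivalence $V\mapsto\epsilon V$ preserves $\Ext^1$, so (2) follows
from Theorem~\ref{main}.

(3) Suppose that $S_G$ has a left or right noetherian filtration, and let $\Gamma$ be the induced filtration of the
factor ring $A_G$. We show that $\det G$ is free. Evaluation at $(x,y,u)=(1,1,z^{-1})$, where $h\neq0$, makes
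$V=K^{2e}$ a point of $A_G$. Write $\rho(V)=|z|^{-d}$ with $d\in\mathbb Q$.

For $i=1,2$, the space $T$ with the actions $a\cdot m\cdot b=am\theta_i(b)$ is a factor of an ideal of $S_G$. In the
left noetherian case, Proposition~\ref{lift}(1) gives $\theta_i(\Gamma_n)\subseteq\Gamma_{n+q}U$ for some $q$ and some
finite dimensional $U\subseteq T$. Iterating, we get $\|\theta_1^i\theta_2^j(\Gamma_n)\|_V=O(\rho(V)^n)$ for each
fixed $(i,j)\in\mathbb N^2$. In the right noetherian case the same holds for each $(i,j)\in-\mathbb N^2$. Applying
this to the powers of $a\in\Gamma_n$ bounds the eigenvalues of $\theta_1^i\theta_2^j(a)$ by $\rho(V)^n$. So the
coefficients $c_p(a)\in P[u]$ satisfy
\[
|c_p(a)(1+iz^{-1},1+jz^{-1},z^{-1})|\leq|z|^{-pdn}
\]
for a Zariski dense set of pairs $(i,j)$. Consequently
\begin{equation}\label{degree}
c_p(a)\text{ has total degree at most }pdn\qquad(a\in\Gamma_n).
\end{equation}
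Taking $a=h$ shows that $d>0$.

Let $at^n$ be a witness for $V$. After taking a power, $m=dn$ is a positive integer. Put $s=u^{-1}$ and $b=s^ma$. By
\eqref{degree}, the characteristic polynomial of $b$ lies in $P[[s]][X]$, and modulo $s$ it lies in $k[X]$. Its
constant term modulo $s$ is nonzero, because $\det a(1,1,u)$ has degree $2em$. By Hensel's lemma it is a product of
pairwise comaximal monic polynomials $p_\lambda$, for $\lambda\in k^*$, with $p_\lambda$ congruent to a power of
$X-\lambda$ modulo $s$. Thus $P((s))^{2e}=\bigoplus_\lambda\ker p_\lambda(b)$. Each summand has trivial determinant,
since $P[[s]]$, and hence $P((s))=P[[s]][s^{-1}]$, is a unique factorization domain.

Modulo $h$, the operator $b$ acts on $G((s))\oplus G((s))$ as $b'\oplus b''$, where $b'=s^mf(u)$ and
$b''=s^mf(2u)=2^m\sigma b'\sigma^{-1}$. The summand for $\lambda$ becomes $G'_\lambda\oplus G''_\lambda$, where
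$G'_\lambda=\ker p_\lambda(b')$ and $G''_\lambda=\ker p_\lambda(b'')$. Here $G'_\lambda$ is the set of $g$ such that
$(b'-\lambda)^jg\to0$ in the $s$-adic topology. Indeed, $\Lambda=D[[s]][b']$ is a finite $D[[s]]$-module; a power of
$b'-\lambda$ acts on $G'_\lambda$ through $s\Lambda$, while on the other summands $b'-\lambda$ has an inverse coming
from $\Lambda$. The same description applies to $G''_\lambda$, and so $G''_\lambda=\sigma(G'_{\lambda/2^m})$.

Therefore $\det G'_\lambda$ is trivial whenever $\det G'_{\lambda/2^m}$ is. Since $G'_{\lambda/2^{mj}}=0$ for $j\gg0$,
every $\det G'_\lambda$ is trivial, and $(\det G)((s))$ is free over $D((s))$. So there are Laurent series over
$\det G$ and over its dual whose product is $1$. As $D$ is a domain, their lowest coefficients also have product $1$.
Thus $\det G$ is free. For $G=L$ and $G=D\oplus L$ this is false.
\end{proof}

\section{An undecidability result}\label{undec}

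In this section $k=\mathbb Q$, and we prove Theorem~\ref{limits}(2). Counter machines have been used in a similar way
to prove undecidability results about algebraic and polyhedral invariants of programs \cite{MOPW,Mo}.

Let $X$ be a finite disjoint union of vector spaces, regarded as an affine variety. A \emph{correspondence} will be a
pair of finite morphisms $\alpha,\beta:Y\to X$ from a vector space $Y$; we write it as
$\alpha(y)\leftrightarrow\beta(y)$. It makes $k[Y]$ a $k[X]$-bimodule in two ways, according to which map acts on the
left. Given finitely many correspondences, let $M$ be the direct sum of all these bimodules, and let $R=k[X]\ltimes M$ be
the trivial extension. This is an affine noetherian PI algebra. By Corollary~\ref{comm}, it has a left noetherian
filtration, or equivalently a noetherian one, exactly when $k[X]$ has a finite generating set with
\begin{equation}\label{invariant}
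\|\alpha(y)\|=\|\beta(y)\|\qquad\text{for every correspondence and every }y\in Y(K).
\end{equation}

Consider deterministic two-counter machines that start with zero counters and have two halting states, \emph{accept} and
\emph{reject}. These simulate Turing machines \cite{Mi}, so no algorithm separates the machines that accept from those
that reject. Add a third counter as a clock: before each instruction, increase it by one and then pass a test that it is
nonzero. We now have \emph{configurations} $(i,c)$, where $i$ is a state and $c\in\mathbb Z^3$, and finitely many
\emph{moves} $(i,c)\to(j,c+\delta)$. Each move is unconditional or is subject to one condition, $c_s=0$ or $c_s\neq0$.
Finally, at the accept state add three loops, each increasing one counter.

Let $\Xi$ be the connected component of $(\mathrm{start},0)$ in the undirected graph of moves. If the machine accepts, then
$(\mathrm{accept},0)\in\Xi$. If it rejects, then by determinism $\Xi$ consists of the configurations that lead to the final
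one. A backward path from that configuration cannot pass the clock test once the clock has reached zero. So in this case
$\Xi$ is finite, and it contains no configuration in the accept state.

For each state $i$ take a space $X_i=k^4$ with coordinates $(u,c)$. To an unconditional move attach the correspondence
$X_i\ni(u,c)\leftrightarrow(u,c+u\delta)\in X_j$. For a move with condition $c_s=0$, restrict this correspondence to that
hyperplane. For each move with condition $c_s\neq0$, take two further spaces $X'=X''=k^5$, the correspondence
$(u,c,\lambda)\leftrightarrow(u,c,2\lambda)$ on each of them, and the three correspondences
\begin{align*}
X_i\ni(u,c)&\leftrightarrow(u,c,c_s)\in X',\\
X'\ni(u,c,u)&\leftrightarrow(u,c,u)\in X'',\\
X''\ni(u,c,c_s)&\leftrightarrow(u,c+u\delta)\in X_j.
\end{align*}
All the maps so far are linear embeddings. Add one nonlinear correspondence,
\begin{equation}\label{square}
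X_{\mathrm{start}}\ni(v^2,0)\leftrightarrow(v,0)\in X_{\mathrm{accept}}.
\end{equation}
The resulting algebra $R$ is computable from the machine, so Theorem~\ref{limits}(2) follows from the next result.

\begin{prop}
If the machine accepts, then $R$ has no left noetherian filtration. If it rejects, then $R$ has a noetherian filtration.
\end{prop}

\begin{proof}
Suppose that the machine accepts and that \eqref{invariant} holds. For a nonzero rational vector $x$ in one of the spaces,
let $d(x)\geq1$ be the largest degree in $v$ of $f(vx)$, as $f$ runs over the generators. Then $\|vx\|=|v|^{d(x)}$ for
$v\in K$ with $|v|>1$. So $d$ is preserved by the linear correspondences.

In $X'$ or $X''$, fix $c$. The function $\lambda\mapsto d(1,c,\lambda)$ is constant outside a finite set and is invariant
under doubling, so it is constant on $k^*$. In particular $d(1,c,c_s)=d(1,c,1)$ if $c_s\neq0$. It follows that the value of
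$d$ at $(1,c)\in X_i$ is the same for all $(i,c)\in\Xi$. But by \eqref{square} its value for $(\mathrm{accept},0)$ is twice
its value for $(\mathrm{start},0)$, a contradiction.

Now suppose that the machine rejects, and put $\Xi_i=\{c:(i,c)\in\Xi\}$. We define a reduced closed subscheme $\Sigma$ of
the projectivization of each space. In $\mathbb P(X_i)$ take the finite set $\{[1:c]:c\in\Xi_i\}$. In $\mathbb P(X')$ take
the points $[1:c:0]$ for $c\in\Xi_i$, together with the lines joining $o=[0:0:0:0:1]$ to those for which $c_s\neq0$. In
$\mathbb P(X'')$ do the same with $\Xi_j-\delta$ in place of $\Xi_i$.

For every linear correspondence, the two inverse images of $\Sigma$ in $\mathbb P(Y)$ are equal as schemes. This is clear
for the doubling maps. For the others, they agree as sets because $\Xi$ is closed under moves in both directions. They are
also reduced, since the hyperplanes $\lambda=c_s$ and $\lambda=u$ miss $o$, and so meet the lines transversally.

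Let $I$ denote, on each space, the forms of degree $2m$ that vanish on $\Sigma$. For $m\gg0$, Serre vanishing shows that $I$
restricts onto the space of all forms of degree $2m$ on $Y$ that vanish on the inverse image of $\Sigma$. Hence
$\alpha^*I=\beta^*I$ for each linear correspondence. On each space take the function $1$, the coordinates, their $m$th powers
and a basis of $I$, all extended by zero to $X$. These generate $k[X]$. Writing $|x|$ for the maximum norm, we have
\[
\|x\|=\max\Bigl(1,\ |x|^m,\ \max_{g\in I}|g(x)|\Bigr).
\]
Linear embeddings defined over $k$ preserve $|x|$, because the absolute value is trivial on $k$. So \eqref{invariant} holds
for the linear correspondences. Finally, $\Sigma$ contains $[1:0]\in\mathbb P(X_{\mathrm{start}})$ and is empty in
$\mathbb P(X_{\mathrm{accept}})$. So both sides of \eqref{square} give the value $\max(1,|v|^{2m})$, and \eqref{invariant}
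holds for this correspondence too.
\end{proof}

\end{document}
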